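\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ab}{\bar\alpha_s}

\title{Spectral gap and NLO spectrum of the\\ C-odd 3-quark Wilson loop operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At high energy a baryon interacts through three Wilson lines joined into a color singlet. In the 3-gluon approximation the C-odd part of this operator describes odderon exchange, and its rapidity evolution equation is known in the next-to-leading order (NLO). We determine the top of the spectrum of this equation. We split the operator into a part fixed by its dipole limit and a remainder which vanishes when two lines coincide. We prove that in the leading order the remainder decays at least as fast as $e^{-\delta\ab\eta}$, with $\delta=(1-\ln2)\bigl(2-\frac{3}{e-1}\bigr)\approx0.078$, for all conformal weights. Hence the leading-order intercept is exactly one and the Bartels--Lipatov--Vacca state which attains it is isolated. Both facts previously rested on numerical spectra. We then obtain the NLO quark correction to the eigenvalues of this family in closed form, for all odd conformal spins $n$, all $\nu$ and any $N_c\ge3$. At $n=1$, $\nu=0$ it equals the shift found recently under the assumption of isolation. The gap removes that assumption and shows that the shifted point is the NLO intercept of the 3-gluon odderon at fixed coupling.
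\end{abstract}

\section{Introduction}

The high-energy operator expansion \cite{B96} expresses amplitudes in the Regge limit through Wilson-line operators. For a baryon the operator is the 3-quark Wilson loop (3QWL). Its leading order (LO) evolution was obtained in \cite{HIIM,GG}. The NLO equation was derived by Balitsky and Grabovsky \cite{BG} and, from the JIMWLK Hamiltonian, by Kovner, Lublinsky and Mulian \cite{KLM}. Ref.~\cite{BG} also gives the linearized C-odd equation. This is a coordinate-space counterpart of the BKP equation \cite{BKP}, whose NLO kernel was found in \cite{BFLV}. It was observed in \cite{BG} that quark loops couple the C-odd dipole to 3QWLs with three distinct points, so that even the dipole equation does not close at NLO. The equations were not solved there.

At LO two families of odderon states are known. The states of Janik and Wosiek \cite{JW} vanish when two gluons coincide, and the highest one found has $j=1-0.2472\,\ab$, where $\ab=\alpha_sN_c/\pi$. The states of Bartels, Lipatov and Vacca (BLV) \cite{BLV} couple to dipoles \cite{KSW} and reach $j=1$. The evidence that no other state lies at or above $j=1$ comes from numerical solutions of the quantization conditions \cite{JW,DKKM,Kot}. Variational calculations \cite{AB,BGN} bound the intercept only from below. Arguments for the value one were given in \cite{AB}, but we know of no earlier proof.

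At NLO the BLV branch point stays at $j=1$ if one uses the 2-gluon linearization of the dipole equation \cite{Kov}, and it stays there in the planar limit \cite{BV,CH}. Recently Prygarin, Madjuogang Sandeu and Shekh Yusuf \cite{PSS} found that the nondipole quark term lowers it by $0.362381\,\alpha_s^2n_f/N_c$. They gave this number in closed form and evaluated the $\nu$ dependence at $n=1$ numerically. Their result assumes that no other 3-gluon state with the same quantum numbers is degenerate with the BLV state, which they supported by a numerical search. To identify the shifted point with the intercept one must also know that the other states stay away from $j=1$ for all conformal weights.

Here we prove both statements. On functions with zero dipole limit, the quadratic form of the LO 3QWL kernel turns out to be minus the integral of a square. An explicit gap then follows from the fact that the angles of a triangle add up to $\pi$. The proof uses neither integrability nor numerical input. We go on to solve the C-odd dipole equation of \cite{BG} with next-to-leading logarithmic accuracy for an arbitrary target, in terms of the LO evolution of the remainder, and we find the quark correction to the whole BLV spectrum in closed form.

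Section 2 sets up the linear equation. The gap is proved in Section 3, and the dipole part of the 3QWL is constructed in Section 4. Sections 5 and 6 treat the gluon and quark parts of the NLO kernel, and Section 7 solves the resulting equation. Section 8 collects the results and Section 9 concludes. Notations, partial waves and integrals are in the appendices.

\section{C-odd Wilson-line operators in the 3-gluon approximation}

We use complex transverse coordinates $r_i$ and write $U_i=e^{iX_i}$, $X_{ij}=X_i-X_j$. Any product of Wilson lines and conjugate lines has the form $e^{iZ}$, where $Z$ is Hermitian and traceless and starts with the signed sum of the $X_i$. Therefore, in the third order in $X$,
\begin{equation}
\tr(U_1U_2^\dagger U_3U_4^\dagger\cdots)-\text{c.c.}\overset{\rm 3g}{=}-\frac i3\tr(X_{12}+X_{34}+\dots)^3 .
\label{rule}
\end{equation}
No trace has a linear term. In a product of traces one thus applies (\ref{rule}) to each trace in turn and replaces the others by $N_c$.

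For $SU(3)$ the 3QWL can be written as \cite{KLM}
\begin{equation}
B_{123}=\varepsilon^{i'j'h'}\varepsilon_{ijh}U^i_{1i'}U^j_{2j'}U^h_{3h'}
=\tr(U_1U_3^\dagger)\tr(U_2U_3^\dagger)-\tr(U_1U_3^\dagger U_2U_3^\dagger).
\end{equation}
By (\ref{rule}) the target matrix element of its C-odd part is $-\frac{2i}{3}O_{123}$, where
\begin{gather}
O_{123}=\langle\tr P(X_1,X_2,X_3)\rangle, \label{O}\\
P(x_1,x_2,x_3)=x_{13}^3+x_{23}^3-\tfrac32x_{13}x_{23}(x_{13}+x_{23})
=\tfrac12(x_{12}+x_{13})(x_{21}+x_{23})(x_{31}+x_{32}),\nonumber
\end{gather}
and the matrices under the trace are symmetrized. The function $O_{123}$ is totally symmetric. Its dipole limit is antisymmetric:
\begin{equation}
D_{12}\equiv O_{122}=\langle\tr X_{12}^3\rangle=-D_{21}.
\end{equation}
We take (\ref{O}) as the definition of $O$ for any $N_c\ge3$. The only term of $P$ which contains all three variables is $6x_1x_2x_3$. Hence every symmetrized correlator $\langle\tr X_{11'}X_{22'}X_{33'}\rangle$ is a linear combination of values of $O$.

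The LO equation is $\partial O/\partial\eta=\ab HO$ with \cite{HIIM,GG,BG}
\begin{multline}
(HO)_{123}=\frac1{4\pi}\int d^2r_0\,\Bigl[M_{12}\bigl(O_{100}+O_{200}-O_{300}+O_{023}+O_{013}-O_{012}-O_{123}\bigr)\\
+(1\leftrightarrow3)+(2\leftrightarrow3)\Bigr],\qquad M_{12}=\frac{|r_{12}|^2}{|r_{01}|^2|r_{02}|^2}.
\label{H}
\end{multline}
It is equivalent to the BKP equation \cite{HIIM}, in which $N_c$ enters only through $\ab$, so it holds for every $N_c$. At $r_3=r_2$ it reduces to
\begin{equation}
(HO)_{122}=(KD)_{12}\equiv\frac1{2\pi}\int d^2r_0\,M_{12}\,(D_{10}+D_{02}-D_{12}).
\label{K}
\end{equation}
The eigenfunctions $E_{n,\nu}$ and eigenvalues $\chi(n,\nu)$ of the BFKL kernel $K$ are recalled in Appendix A. Since $D$ is antisymmetric, only odd $n$ occur. For odd $n$ one has $\chi\le0$, with equality only at $n=\pm1$, $\nu=0$.

Equation (\ref{K}) gives no information on functions whose dipole limit is zero. We call them nondipole functions and denote them by $\Psi$. By (\ref{K}) they form an invariant subspace of $H$.

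\section{LO evolution of the nondipole part}

For nondipole functions we use the conformally invariant norm
\begin{equation}
\|\Psi\|^2=\int\frac{d^2r_1\,d^2r_2\,d^2r_3}{|r_{12}|^2|r_{23}|^2|r_{13}|^2}\,|\Psi_{123}|^2 ,
\label{norm}
\end{equation}
which is one of the two norms used by Lipatov for reggeon wave functions \cite{L99}. The calculation below applies to two classes of $\Psi$.

The first class consists of smooth functions supported on a compact set of triples of distinct points. They are dense in the Hilbert space (\ref{norm}), and $H$ is defined on that space by closing its quadratic form.

The second class consists of H\"older continuous functions with definite conformal weights $(n,\nu)$. With the center at infinity such a function is translation invariant, and $|\Psi|^2$ is homogeneous of degree two. All integrals below then contain the same factor $\int d^2r_1\,d^2r_{12}/|r_{12}|^2$, which we drop. The remaining integral in (\ref{norm}) is finite because $\Psi$ vanishes as a positive power when two points merge.

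\subsection*{The quadratic form}

For a nondipole function the first three terms in (\ref{H}) are absent. Consider the four points $r_0,\dots,r_3$, and let $\psi_k$ be the value of $\Psi$ on the triple which omits $r_k$. Define
\begin{align}
\xi_1&=\psi_0+\psi_1-\psi_2-\psi_3,& a_1&=|r_{01}r_{23}|^2,\nonumber\\
\xi_2&=\psi_0+\psi_2-\psi_1-\psi_3,& a_2&=|r_{02}r_{13}|^2,\\
\xi_3&=\psi_0+\psi_3-\psi_1-\psi_2,& a_3&=|r_{03}r_{12}|^2.\nonumber
\end{align}
The bracket multiplying $M_{12}$ in (\ref{H}) is $-\xi_3$. The three terms of (\ref{H}) contribute equally to the quadratic form, so
\begin{equation}
\langle\Psi,H\Psi\rangle=-\frac3{4\pi}\int\frac{d^2r_0\,d^2r_1\,d^2r_2\,d^2r_3}{|r_{01}|^2|r_{02}|^2|r_{13}|^2|r_{23}|^2}\;\bar\psi_0\,\xi_3 .
\label{form}
\end{equation}
The integral converges absolutely, since $\xi_3$ vanishes as a power when any of the four distances in the denominator tends to zero.

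The weight in (\ref{form}) is invariant under $0\leftrightarrow3$, under $1\leftrightarrow2$, and under the exchange of the pairs $\{0,3\}$ and $\{1,2\}$. The first two operations preserve $\xi_3$ and the third changes its sign. We may therefore replace $\bar\psi_0$ by $\bar\psi_3$, $-\bar\psi_1$ or $-\bar\psi_2$, and hence by their average $\bar\xi_3/4$. After restoring the symmetry in $1,2,3$ we get
\begin{equation}
-\langle\Psi,H\Psi\rangle=\frac1{16\pi}\int d\Omega\,\sum_{k=1}^3a_k|\xi_k|^2,\qquad
d\Omega=\frac{d^2r_0\,d^2r_1\,d^2r_2\,d^2r_3}{a_1a_2a_3}.
\label{sos}
\end{equation}
This already shows that no nondipole function grows with rapidity.

\subsection*{The gap}

First we bound (\ref{sos}) by a form in which a single point moves. Since $\xi_1+\xi_2=2(\psi_0-\psi_3)$ and $\xi_1-\xi_2=2(\psi_1-\psi_2)$,
\begin{equation}
\tfrac12\bigl(a_1|\xi_1|^2+a_2|\xi_2|^2\bigr)\ge\min(a_1,a_2)\bigl(|\psi_0-\psi_3|^2+|\psi_1-\psi_2|^2\bigr).
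\end{equation}
Add this inequality to its two cyclic images. The left-hand sides sum to $\sum_ka_k|\xi_k|^2$. The six terms on the right have equal integrals, because $d\Omega$ is symmetric in all four points. Thus
\begin{equation}
-\langle\Psi,H\Psi\rangle\ge\frac3{8\pi}\int\frac{d^2r_0\,d^2r_1\,d^2r_2\,d^2r_3}{a_3\max(a_1,a_2)}\,|\Psi_{123}-\Psi_{120}|^2 .
\label{dirichlet}
\end{equation}

Next we diagonalize this form at fixed $r_1,r_2$. Put
\begin{equation}
z=\frac{r_{31}}{r_{32}},\qquad z'=\frac{r_{01}}{r_{02}},\qquad d\mu_{12}=\frac{d^2r_1\,d^2r_2}{|r_{12}|^4}.
\end{equation}
Then $d^2r_3=|r_{23}|^4d^2z/|r_{12}|^2$, $d^2r_0=|r_{02}|^4d^2z'/|r_{12}|^2$ and
\[
(a_1,a_2,a_3)=|r_{02}r_{23}|^2\,\bigl(|z'|^2,\ |z|^2,\ |z-z'|^2\bigr).
\]
By symmetry we keep the region $|z'|<|z|$ and double the result. With $z'=yz$,
\begin{gather}
\|\Psi\|^2=\int d\mu_{12}\int\frac{d^2z}{|z|^2}\,|\Psi(z)|^2,\\
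-\langle\Psi,H\Psi\rangle\ge3\int d\mu_{12}\int\frac{d^2z}{|z|^2}\int_{|y|<1}\frac{d^2y}{4\pi}\,\frac{|\Psi(z)-\Psi(yz)|^2}{|1-y|^2}.
\end{gather}
Expand $\Psi(z)$ in the Fourier modes $|z|^{ip}e^{im\arg z}$ of the cylinder. At $|y|=\rho$ the angular average of $e^{im\arg y}/|1-y|^2$ is $\rho^{|m|}/(1-\rho^2)$. The $y$ integral therefore multiplies the squared amplitude of each mode by
\begin{equation}
\epsilon(p,m)=\int_0^1\frac{\rho\,d\rho}{1-\rho^2}\,\bigl[1-\rho^{|m|}\cos(p\ln\rho)\bigr].
\end{equation}
We have $\epsilon(p,0)\ge0$, while for $m\ne0$
\[
\epsilon(p,m)\ge\int_0^1\frac{\rho\,d\rho}{1+\rho}=1-\ln2 .
\]
Let $\Pi\Psi$ be the average of $\Psi$ over $\arg z$, that is, its $m=0$ component. We have shown that
\begin{equation}
-\langle\Psi,H\Psi\rangle\ge3(1-\ln2)\bigl(\|\Psi\|^2-\|\Pi\Psi\|^2\bigr).
\label{proj}
\end{equation}

It remains to show that a symmetric function cannot be close to its $m=0$ component. The quantity $\theta_3=|\arg z|\in[0,\pi]$ is the interior angle of the triangle $r_1r_2r_3$ at the vertex $r_3$. The three angles add up to $\pi$ and the integrand of (\ref{norm}) is symmetric. Hence
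\begin{equation}
\langle\Psi,\theta_3\Psi\rangle=\frac\pi3\,\|\Psi\|^2 ,
\label{angle}
\end{equation}
whereas a function independent of $\arg z$ would have the mean angle $\pi/2$. To use this difference, take
\begin{equation}
f(\theta)=\frac1{e-1}+\frac\theta\pi,\qquad\int_0^\pi\frac{d\theta}{\pi f(\theta)}=1 .
\end{equation}
On each circle $|z|=\text{const}$ the Cauchy--Schwarz inequality gives
$|\Pi\Psi|^2\le\Pi(f|\Psi|^2)\,\Pi(1/f)=\Pi(f|\Psi|^2)$. Integrating and using (\ref{angle}), we find
\begin{equation}
\|\Pi\Psi\|^2\le\Bigl(\frac1{e-1}+\frac13\Bigr)\|\Psi\|^2 .
\end{equation}
Together with (\ref{proj}) this proves
\begin{equation}
\langle\Psi,H\Psi\rangle\le-\delta\,\|\Psi\|^2,\qquad
\delta=(1-\ln2)\Bigl(2-\frac3{e-1}\Bigr)=0.0779\ldots
\label{gap}
\end{equation}
The constant does not depend on $(n,\nu)$.

\section{LO evolution of the dipole part}

We now construct the solution of (\ref{H}) which corresponds to a given dipole limit. It is the BLV solution \cite{BLV}, written as a superposition of the 3-gluon fields of target dipoles (compare \cite{KSW}). We include the derivation because we need the normalization and the values at three distinct points.

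A target dipole $b=(u,v)$ creates at the point $r_i$ the field $\ell_i=\ln\bigl(|r_i-v|/|r_i-u|\bigr)$. Put $\ell_{ij}=\ell_i-\ell_j$ and $\Phi_{123}(b)=P(\ell_1,\ell_2,\ell_3)$. We claim that
\begin{equation}
H\Phi=K_b\Phi ,
\label{dual}
\end{equation}
where $K_b$ is the kernel (\ref{K}) acting on $(u,v)$.

On the projectile side we use the polynomial identity
\begin{equation}
P_{100}+P_{200}-P_{300}+P_{023}+P_{013}-P_{012}-P_{123}=x_{10}x_{02}\,\partial_1\partial_2P_{123}.
\end{equation}
Both sides are invariant under a common shift of the $x_i$ and equal $3x_1x_2(x_1+x_2-2x_3)$ at $x_0=0$. Since $x_{10}^2+x_{02}^2-x_{12}^2=-2x_{10}x_{02}$, it follows that
\begin{equation}
H\Phi=-\frac14\sum_{i<j}(\partial_i\partial_jP)\,K_{ij}\,\ell_{ij}^2 ,
\label{Hside}
\end{equation}
where $K_{ij}$ acts on $(r_i,r_j)$.

On the target side the fields $\ell'$ and $\ell''$ of the two daughter dipoles add up to $\ell$. As $P$ is a cubic form with $\sum_j\partial_jP=0$,
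\begin{equation}
P(\ell')+P(\ell'')-P(\ell)=-\frac12\sum_{i,j}\ell'_i\ell''_j\,\partial_i\partial_jP(\ell)
=\frac12\sum_{i<j}\ell'_{ij}\ell''_{ij}\,\partial_i\partial_jP(\ell).
\end{equation}
Hence $K_b\Phi$ is given by (\ref{Hside}) with $K_b$ in place of $K_{ij}$. By conformal invariance $K_{ij}\ell_{ij}^2$ depends only on the cross ratio of the two dipoles. Exchanging the dipoles preserves this ratio and turns $K_{ij}\ell_{ij}^2$ into $K_b\ell_{ij}^2$. The two are therefore equal, which proves (\ref{dual}).

For a function $F$ of the cross ratio, let $\widehat F(n,\nu)$ be the eigenvalue of the integral operator with kernel $F$:
\begin{equation}
\int d\mu_b\,F(a,b)\,E_{n,\nu}(b)=\widehat F(n,\nu)\,E_{n,\nu}(a).
\label{hat}
\end{equation}
For $a=(r_1,r_2)$ we abbreviate $\ell_{12}$ to $\ell$. In Appendix B we find
\begin{equation}
\widehat{\ell^2}=\frac{\pi^2}{|\lambda|^2}\quad(n\text{ even}),\qquad
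\widehat{\ell^3}=-\frac{3\pi^2\chi}{|\lambda|^2}\quad(n\text{ odd}),\qquad
\lambda=s^2-\frac14,\quad s=\frac n2+i\nu .
\label{l23}
\end{equation}
The second eigenvalue is strictly positive. At $n=\pm1$, $\nu=0$ it equals $6\pi^2\zeta(3)$. We can thus define a linear map $\mathcal S$ by
\begin{equation}
(\mathcal SE_{n,\nu})_{123}=\frac1{\widehat{\ell^3}(n,\nu)}\int d\mu_b\,\Phi_{123}(b)\,E_{n,\nu}(b).
\label{S}
\end{equation}
Since $\Phi_{122}=\ell^3$, the dipole limit of $\mathcal SD$ is $D$. Since $K$ is symmetric with respect to $d\mu$, (\ref{dual}) gives $H\mathcal S=\mathcal SK$. So every $O$ splits into two parts which evolve independently at LO:
\begin{equation}
O=\mathcal SD+\Psi,\qquad\frac{\partial D}{\partial\eta}=\ab KD,\qquad\frac{\partial\Psi}{\partial\eta}=\ab H\Psi .
\label{split}
\end{equation}

Now take any H\"older continuous eigenfunction of $H$ with weights $(n,\nu)$. If its dipole limit is zero, the eigenvalue is real and at most $-\delta$ by (\ref{gap}). Otherwise the dipole limit is a multiple of $E_{n,\nu}$, so $n$ is odd and the eigenvalue is $\chi(n,\nu)\le0$ by (\ref{K}). If $\chi(n,\nu)>-\delta$, the nondipole part in (\ref{split}) must vanish, and the eigenfunction is a multiple of (\ref{S}). In particular, at $n=\pm1$, $\nu=0$ the eigenvalue zero is simple and lies at least $\delta$ above the rest of the spectrum. This is the isolation assumed in \cite{PSS}, for all states which can mix with the BLV state: C-odd states have the color structure $d^{abc}$ and are therefore totally symmetric.

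\section{Construction of the NLO spectrum: gluon part}

We start from the NLO equation for the composite dipole at arbitrary $N_c$ \cite{BC08,BC09}. In the notation of \cite{BG} it reads
\begin{align}
\frac{\partial}{\partial\eta}\tr(U_1U_2^\dagger)
={}&\frac{\alpha_s}{2\pi^2}\int d^2r_0\,\mathcal M_{12}\bigl[\tr(U_1U_0^\dagger)\tr(U_0U_2^\dagger)-N_c\tr(U_1U_2^\dagger)\bigr]\nonumber\\
&-\frac{\alpha_s^2}{2\pi^4}\int d^2r_0\,d^2r_4\,\Bigl\{L^C_{12}\bigl[T_3-T_1-(4\to0)\bigr]+\tilde L^C_{12}T_3\Bigr\}\label{BK}\\
&-\frac{\alpha_s^2n_f}{\pi^4}\int d^2r_0\,d^2r_4\,L^q_{12}\tr(t^aU_1t^bU_2^\dagger)\bigl[\tr(t^aU_0t^bU_4^\dagger)-(4\to0)\bigr],\nonumber
\end{align}
where
\[
T_3=\tr(U_1U_0^\dagger)\tr(U_0U_4^\dagger)\tr(U_4U_2^\dagger),\qquad
T_1=\tr(U_1U_0^\dagger U_4U_2^\dagger U_0U_4^\dagger).
\]
From here on all operators are the composite ones, and the double integrals are symmetrized in $0\leftrightarrow4$. The kernel $\mathcal M_{12}$ is $M_{12}$ with its $O(\alpha_s)$ running-coupling correction. The functions $L^C_{12}$ and $\tilde L^C_{12}$ are given in \cite{BG}. We need only that the first is even and the second odd under $0\leftrightarrow4$. The quark kernel is even:
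\begin{equation}
L^q_{12}=\frac{\mathcal L}{|r_{04}|^4},\qquad
\mathcal L=\frac{|r_{02}r_{14}|^2+|r_{01}r_{24}|^2-|r_{04}r_{12}|^2}{2\bigl(|r_{02}r_{14}|^2-|r_{01}r_{24}|^2\bigr)}\ln\frac{|r_{02}r_{14}|^2}{|r_{01}r_{24}|^2}-1 .
\end{equation}
Only the terms of $\mathcal M_{12}$ proportional to the one-loop $\beta$ function break conformal invariance. When we speak of NLO eigenvalues or of the intercept we omit these terms. This is what we mean by fixed coupling.

Apply (\ref{rule}) to the first two lines of (\ref{BK}). The signed sum in $T_1$ is $X_{12}$, so $T_1$ cancels against its subtraction. The rest of the coefficient of $L_{12}^C$ is $N_c^2(D_{04}+D_{42}-D_{02})$. It is odd under $0\leftrightarrow4$ and drops out. What remains contains only dipoles:
\begin{multline}
(\mathcal KD)_{12}=\frac{\ab}{2\pi}\int d^2r_0\,\mathcal M_{12}\,(D_{10}+D_{02}-D_{12})\\
-\frac{\ab^2}{2\pi^2}\int d^2r_0\,d^2r_4\,\tilde L^C_{12}\,(D_{10}+D_{04}+D_{42}-D_{12}).
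\label{calK}
\end{multline}
We have added the last $D_{12}$, which contributes nothing because $\tilde L^C_{12}$ is odd. The operator $\mathcal K$ is the NLO BFKL kernel in the dipole form, restricted to odd $n$ \cite{Kov}. We denote its known eigenvalue \cite{KL,BC09} by $\omega_{\rm BFKL}(n,\nu)$.

At $n=\pm1$, $\nu=0$ the eigenfunction has the form $g(r_1)-g(r_2)$. Both brackets in (\ref{calK}) vanish on such functions, as in the planar argument of \cite{CH}. This holds for the $\beta$-function terms too. Hence
\begin{equation}
\omega_{\rm BFKL}(\pm1,0)=0 .
\label{zero}
\end{equation}

\section{Construction of the NLO spectrum: quark part}

The Fierz identity gives
\begin{multline}
4\tr(t^aU_1t^bU_2^\dagger)\tr(t^aU_0t^bU_4^\dagger)=\tr(U_1U_4^\dagger)\tr(U_0U_2^\dagger)+\frac1{N_c^2}\tr(U_1U_2^\dagger)\tr(U_0U_4^\dagger)\\
-\frac1{N_c}\bigl[\tr(U_1U_2^\dagger U_0U_4^\dagger)+\tr(U_1U_4^\dagger U_0U_2^\dagger)\bigr].
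\end{multline}
By (\ref{rule}) its C-odd part, divided by $-i/3$, is
\begin{equation}
N_c(D_{14}+D_{02})+\frac1{N_c}(D_{12}+D_{04})-\frac2{N_c}\bigl\langle\tr(X_{12}+X_{04})^3\bigr\rangle .
\label{fierz3}
\end{equation}
After the subtraction of $(4\to0)$, the only term even under $0\leftrightarrow4$ is $-\frac6{N_c}\langle\tr X_{12}X_{04}^2\rangle$. Therefore
\begin{gather}
\frac{\partial D}{\partial\eta}=\mathcal KD+\mathcal QO,\qquad
(\mathcal QO)_{12}=\frac{3\alpha_s^2n_f}{2\pi^4N_c}\int d\mu_{04}\,\mathcal L\,\langle\tr X_{12}X_{04}^2\rangle,\label{Q}\\
\langle\tr X_{12}X_{04}^2\rangle=-\tfrac16\bigl[(2O_{014}-O_{100}-O_{144})-(1\to2)\bigr].\nonumber
\end{gather}
The last line follows from the explicit form of $P$. For $N_c=3$ this is the C-odd dipole equation of \cite{BG}. Its form for general $N_c$ appears in \cite{PSS}.

We now evaluate $\mathcal Q$ on the functions (\ref{S}). As in \cite{PSS}, we expand the gluon pair attached to the quark loop in conformal waves. For $O=\Phi(b)$ the correlator in (\ref{Q}) is $\ell_{12}\ell_{04}^2$. The integral over $r_0,r_4$ turns it into $\ell F$, where $F$ is the convolution of the kernels $\mathcal L$ and $\ell^2$, so that $\widehat F=\widehat{\mathcal L}\,\widehat{\ell^2}$. Thus
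\begin{equation}
\mathcal Q\mathcal SE_{n,\nu}=\Delta(n,\nu)E_{n,\nu},\qquad
\Delta=\frac{3\alpha_s^2n_f}{2\pi^4N_c}\,\frac{\widehat{\ell F}}{\widehat{\ell^3}}\,.
\label{Delta}
\end{equation}
Multiplication by $\ell$ takes even spins to odd ones. In Appendix B we show that for every odd $n$
\begin{equation}
\widehat{\ell F}(n,\nu)=\frac2\pi\sum_{n'\ \rm even}\int_{-\infty}^\infty d\sigma\,\Bigl(\sigma^2+\frac{n'^2}4\Bigr)\frac{\widehat F(n',\sigma)}{|\lambda(n,\nu)-\lambda(n',\sigma)|^2}.
\label{product}
\end{equation}

The eigenvalue $\widehat{\mathcal L}$ is known. With squares in place of cubes in (\ref{fierz3}), the last line of (\ref{BK}) acts on the C-even 2-gluon dipole as $\alpha_s^2n_f/(4\pi^4N_c)$ times the kernel $\mathcal L$. This is the term $\ab^2n_f/N_c^3$ of the NLO BFKL eigenvalue \cite{KL} (see also Eq.~(3) of \cite{PSS}). It gives
\begin{equation}
\widehat{\mathcal L}(n',\sigma)=-\frac{\pi^4\,T(\sigma)}{32\,\sigma(1+\sigma^2)}\Bigl[(11+12\sigma^2)\,\delta_{n'0}-\frac{1+4\sigma^2}2\,\delta_{|n'|2}\Bigr],\qquad
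T(\sigma)=\frac{\sinh\pi\sigma}{\cosh^2\pi\sigma}.
\label{Lhat}
\end{equation}
We insert (\ref{l23}) and (\ref{Lhat}) into (\ref{product}). The terms $n'=2$ and $n'=-2$ are equal, and we obtain
\begin{equation}
\Delta(n,\nu)=\frac{\alpha_s^2n_f}{16\pi^2N_c}\,\frac{\mathcal F(n,\nu)}{\chi(n,\nu)},
\label{DeltaF}
\end{equation}
\begin{equation}
\mathcal F=\frac\pi2|\lambda|^2\int_{-\infty}^\infty d\sigma\,T(\sigma)\left[
\frac{\sigma(11+12\sigma^2)}{(1+\sigma^2)(\sigma^2+\frac14)^2\,|s^2+\sigma^2|^2}
-\frac4{\sigma(\sigma^2+\frac94)\,|s^2-(1+i\sigma)^2|^2}\right].
\label{Fint}
\end{equation}
This integral is evaluated in Appendix C, and the answer is (\ref{Fclosed}) below.

\section{Solution of the NLO equation}

Substituting $O=\mathcal SD+\Psi$ into (\ref{Q}), we get
\begin{equation}
\frac{\partial D}{\partial\eta}=(\mathcal K+\hat\Delta)D+\mathcal Q\Psi,\qquad
\frac{\partial\Psi}{\partial\eta}=\ab H\Psi+O(\alpha_s^2).
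\label{system}
\end{equation}
Here $\hat\Delta$ is the dipole operator with the eigenvalues (\ref{DeltaF}), and
\begin{equation}
(\mathcal Q\Psi)_{12}=-\frac{\alpha_s^2n_f}{2\pi^4N_c}\int d^2r_0\,d^2r_4\,L^q_{12}\,(\Psi_{014}-\Psi_{024}).
\end{equation}
The $O(\alpha_s^2)$ terms in (\ref{system}) stand for the rest of the NLO 3QWL kernel. They affect $D$ only through $\mathcal Q$, that is, starting from the order $\alpha_s^2(\alpha_s\eta)^2$. Hence, including all terms $(\alpha_s\eta)^k$ and $\alpha_s(\alpha_s\eta)^k$,
\begin{equation}
D(\eta)=e^{\eta(\mathcal K+\hat\Delta)}D(0)+\int_0^\eta d\eta'\,e^{(\eta-\eta')(\mathcal K+\hat\Delta)}\,\mathcal Q\,e^{\eta'\ab H}\Psi(0).
\label{solution}
\end{equation}
This formula requires no assumption on degeneracies, and one may keep the $\beta$-function terms in $\mathcal K$. If the target is a superposition of dipoles in the Born approximation, then $\Psi(0)$ is of relative order $\alpha_s$ and the integral can be dropped. For such targets the C-odd dipole equation closes at this accuracy, with the kernel $\mathcal K+\hat\Delta$.

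Finally we locate the leading singularity of the full 3QWL equation at fixed coupling. At LO the system (\ref{system}) is block diagonal. The block of $\Psi$ has its spectrum at or below $-\delta\ab$, and for odd $|n|\ge3$ the block of $D$ has $\ab\chi\le-2\ab$. For $n=\pm1$,
\begin{equation}
\chi(\pm1,\nu)=-2\sum_{k\ge1}\frac{\nu^2}{k(k^2+\nu^2)} .
\end{equation}
The only LO levels near zero are therefore those with $n=\pm1$ and small $\nu$. At given weights they are simple and separated from all others by a distance of order $\ab$. Nondegenerate perturbation theory applies to them. The $O(\alpha_s^2)$ correction is the diagonal element in (\ref{system}), and the off-diagonal blocks first contribute in the order $\alpha_s^4/\ab$. The LO maximum at $\nu=0$ is quadratic, so any displacement of it also changes the maximal value only in the order $\alpha_s^3$. With (\ref{zero}), the intercept is $1+\Delta(1,0)+O(\alpha_s^3)$.

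\section{Results}

At LO the C-odd 3QWL splits as $O=\mathcal SD+\Psi$, where $D$ is its dipole limit and $\mathcal S$ is the explicit map (\ref{S}). The nondipole part obeys
\begin{equation}
\frac{\partial\|\Psi\|^2}{\partial\eta}
=-\frac{3\ab}{8\pi}\int d^2r_0\,d^2r_1\,d^2r_2\,d^2r_3\,\frac{|\Psi_{123}+\Psi_{012}-\Psi_{013}-\Psi_{023}|^2}{|r_{01}|^2|r_{02}|^2|r_{13}|^2|r_{23}|^2}
\le-2\delta\ab\|\Psi\|^2 ,
\end{equation}
where $\delta=(1-\ln2)\bigl(2-\frac3{e-1}\bigr)$. Consequently
\begin{equation}
\|O(\eta)-\mathcal SD(\eta)\|\le e^{-\delta\ab\eta}\,\|O(0)-\mathcal SD(0)\| .
\label{relax}
\end{equation}
Every 3-gluon odderon state with zero dipole limit has $j\le1-\delta\ab$, whatever its conformal weights. The remaining spectrum is that of the BLV family. The LO intercept is exactly one, and it is attained only by the BLV states with $n=\pm1$, $\nu=0$.

At NLO the C-odd dipole is given by (\ref{solution}) for any target. At fixed coupling its exponents are
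\begin{equation}
\omega(n,\nu)=\omega_{\rm BFKL}(n,\nu)+\frac{\alpha_s^2n_f}{16\pi^2N_c}\,\frac{\mathcal F(n,\nu)}{\chi(n,\nu)},\qquad n\text{ odd}.
\label{omega}
\end{equation}
With $s=\frac n2+i\nu$ and $\lambda=s^2-\frac14$,
\begin{align}
\mathcal F={}&16\zeta(3)+\frac{4\pi^2}{27}-\frac{16\pi^2}9\re\frac1\lambda
+\frac{16}9\Bigl(1-\frac{\pi^2}{12}\Bigr)\re\frac\lambda{\lambda-6}-\frac{64}9\,\frac{|\lambda|^2}{|s^2-1|^2}\nonumber\\
&+2|\lambda|^2\re\bigl[c_0\,\kappa(s)+c_+\kappa(s+1)+c_-\kappa(s-1)\bigr],
\label{Fclosed}
\end{align}
\begin{equation}
c_0=\frac{8-12\lambda}{\lambda^2(1-s^2)(\bar\lambda-\lambda)},\qquad
c_\pm=\frac2{s(s\pm1)\bigl[\frac94-(s\pm1)^2\bigr]\bigl[\bar s^2-(s\pm2)^2\bigr]}.
\label{c}
\end{equation}
The function $\kappa$ is defined by
\begin{equation}
\kappa(a)=\sum_{k\ge0}\frac{(-1)^k}{(k+a+\frac12)^2}
=\frac14\Bigl[\psi'\Bigl(\frac a2+\frac14\Bigr)-\psi'\Bigl(\frac a2+\frac34\Bigr)\Bigr]\quad\text{for }\re a\ge0,
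\label{kappa}
\end{equation}
and by $\kappa(a)=\kappa(-a)$ for $\re a<0$. At $\nu=0$ formula (\ref{Fclosed}) is understood as a limit. At large $|s|$ one has $\mathcal F\to16\bigl(\zeta(3)-\frac13\bigr)$, so the quark correction is negative there and decreases only as $1/\ln|s|$.

The intercept of the 3-gluon odderon at fixed coupling is
\begin{align}
j_O&=1-\frac{\alpha_s^2n_f}{N_c}\,\frac{5400\zeta(5)+91\pi^4+4260\zeta(3)+90\pi^2-1900}{4320\,\pi^2\zeta(3)}+O(\alpha_s^3)\nonumber\\
&\approx1-0.3624\,\frac{\alpha_s^2n_f}{N_c}.
\label{intercept}
\end{align}
The coefficient was first obtained in \cite{PSS}, as the shift of the BLV branch point under the assumption of isolation. The agreement is a check of (\ref{Fint}). By (\ref{gap}) the assumption holds, and no other 3-gluon state competes with this branch point at weak coupling.

\section{Conclusions}

We have determined the top of the spectrum of the linear C-odd evolution equation for the 3QWL. The main step is the inequality (\ref{gap}), which proves that the LO odderon intercept is one and that the leading state is isolated. It also means that at large rapidity the C-odd 3QWL is determined by the C-odd dipole, see (\ref{relax}). For the C-even 3QWL the reduction to dipoles is an algebraic identity of the 3-gluon approximation \cite{GG}; in the C-odd case it is produced by the evolution. At NLO the nondipole quark term of \cite{BG} amounts to a dipole operator with the eigenvalues (\ref{DeltaF}), (\ref{Fclosed}) and a source built from the decaying function $\Psi$.

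The constant $\delta$ is not optimal. The numerical spectra \cite{JW,DKKM} indicate that the best value is $0.2472$. The NLO statements are statements of perturbation theory in $\alpha_s$, and (\ref{omega}) and (\ref{intercept}) refer to fixed coupling. We have not calculated the NLO shifts of the nondipole levels, for which the full 3-point kernel of \cite{BG} is needed. States of more than three reggeized gluons and saturation effects lie outside the 3-gluon approximation.

\appendix

\section{Notations}

We write $r_{ij}=r_i-r_j$ and $d^2r=d\re r\;d\operatorname{Im}r$. A bar denotes complex conjugation. The invariant measure for a dipole $b=(u,v)$ is $d\mu_b=d^2u\,d^2v/|u-v|^4$. For integer $n$ and real $\nu$ the conformal weights are
\begin{equation}
h=\frac{1+n}2+i\nu,\qquad\tilde h=\frac{1-n}2+i\nu,\qquad h(h-1)=\lambda,\qquad\tilde h(\tilde h-1)=\bar\lambda .
\end{equation}
The eigenfunctions and eigenvalues of $K$ are \cite{L86}
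\begin{equation}
E_{n,\nu}=\Bigl(\frac{r_{12}}{r_{1c}r_{2c}}\Bigr)^h\Bigl(\frac{\bar r_{12}}{\bar r_{1c}\bar r_{2c}}\Bigr)^{\tilde h},\qquad
\chi(n,\nu)=2\psi(1)-2\re\psi\Bigl(\frac{1+|n|}2+i\nu\Bigr),
\end{equation}
where $r_c$ is the center and $\psi$ is the digamma function. With the center at infinity the eigenfunction is $r_{12}^h\bar r_{12}^{\tilde h}$. The completeness relation of \cite{L86} reads
\begin{equation}
\sum_n\int_{-\infty}^\infty d\nu\,\frac{\nu^2+n^2/4}{\pi^4}\int d^2r_c\,E_{n,\nu}(a)\,\overline{E_{n,\nu}(b)}=\delta(a,b),
\label{complete}
\end{equation}
where $\delta(a,b)$ is the delta function for the measure $d\mu$.

\section{Conformal partial waves}

For dipoles $a=(r_1,r_2)$ and $b=(u,v)$ we parametrize the cross ratio by
\begin{equation}
e^w=\frac{(r_1-v)(r_2-u)}{(r_1-u)(r_2-v)},\qquad w=\ell+i\phi,\qquad x=\coth\frac w2 .
\end{equation}
In (\ref{hat}) put the center at infinity and set $r_{1,2}=\pm\frac12$, $u=R+\frac y2$, $v=R-\frac y2$. Then $4R^2=1-2xy+y^2$, and each $x$ corresponds to two values of $R$. Changing from $R$ to $x$ gives
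\begin{equation}
\widehat F=\int d^2x\,F\,G_{n,\nu},\qquad
G_{n,\nu}(x)=\frac12\int\frac{d^2y}{|y|^2}\,\frac{y^h\bar y^{\tilde h}}{|1-2xy+y^2|}.
\label{G}
\end{equation}
The integral over $r_c$ in (\ref{complete}) equals $4G_{n,\nu}$. To see this, set $r_1=0$, $r_2=\infty$ and make the two-to-one substitution $y=(u-r_c)(v-r_c)/[r_c(u-v)]$. Hence the inverse of (\ref{G}) is
\begin{equation}
F(x)=\frac4{\pi^4}\sum_n\int d\nu\,\Bigl(\nu^2+\frac{n^2}4\Bigr)\widehat F(n,\nu)\,G_{n,\nu}(x).
\label{inverse}
\end{equation}

We need the differential equations for $G$ and its behavior at the singular points. The integrand of (\ref{G}) contains the generating function of the Legendre polynomials. So $\partial_x(x^2-1)\partial_xG=\lambda G$, and similarly in $\bar x$ with $\bar\lambda$. On the cylinder of $w$, with $\partial=\partial_w$, these equations read
\begin{equation}
\partial^2G=\lambda qG,\qquad\bar\partial^2G=\bar\lambda\bar qG,\qquad q=\frac1{4\sinh^2(w/2)},\qquad d^2x=4|q|^2d^2w .
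\label{ode}
\end{equation}
From (\ref{G}), $G(-w)=(-1)^nG(w)$, and $G=O(|w|\ln|w|)$ as $w\to0$.

As $\ell\to+\infty$, that is $x\to1$, the region $y\approx1$ gives $G\sim\frac\pi2\ell$ for all weights. For $(n,\nu)=(1,0)$ we have $\lambda=0$, and the only odd single-valued solutions of (\ref{ode}) are multiples of $\ell$. Thus $G_{1,0}=\frac\pi2\ell$ exactly. For other weights
\[
(G_{n,\nu}-G_{1,0})\big|_{x=1}=\frac12\int d^2y\,\frac{y^h\bar y^{\tilde h}-y}{|y|^2|1-y|^2}=\frac\pi2\chi(n,\nu),
\]
where the last equality is the eigenvalue equation for (\ref{K}). Therefore, up to exponentially small terms,
\begin{equation}
G_{n,\nu}\to\frac\pi2\bigl(\ell+\chi(n,\nu)\bigr),\qquad\ell\to+\infty .
\label{asym}
\end{equation}

Let $F=\ell^2$ or $\ell^3$. By (\ref{ode}), $|\lambda|^2\widehat F=\frac14\int d^2w\,F\,\nabla^4G$, where $\nabla^2=4\partial\bar\partial$. Since $\nabla^4F=0$, integration by parts leaves only boundary terms. A small circle around $w=0$ contributes its radius times logarithms, which tends to zero. The ends of the cylinder give
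\begin{equation}
|\lambda|^2\widehat F=\frac\pi2\Bigl[F''\,\partial_\ell G-F'''\,G\Bigr]_{\ell=-\infty}^{\ell=+\infty}.
\end{equation}
By (\ref{asym}) this equals $\pi^2$ for $F=\ell^2$ and even $n$, and $-3\pi^2\chi$ for $F=\ell^3$ and odd $n$. This proves (\ref{l23}).

Now let $G$ have odd spin and $G'$ even spin. Equations (\ref{ode}) imply
\begin{equation}
|\lambda-\lambda'|^2|q|^2GG'=\partial\bar\partial J,\qquad
J=G'\partial\bar\partial G+G\,\partial\bar\partial G'-\partial G\,\bar\partial G'-\bar\partial G\,\partial G'.
\end{equation}
By (\ref{asym}), $J\to\mp\pi^2/8$ as $\ell\to\pm\infty$. Near $w=0$ the function $J$ grows at most logarithmically, and a small circle again contributes nothing. Since $\ell$ is harmonic,
\begin{equation}
|\lambda-\lambda'|^2\int d^2x\,\ell\,GG'=\int d^2w\,\ell\,\nabla^2J
=2\pi\Bigl[\ell\,\partial_\ell J-J\Bigr]_{\ell=-\infty}^{\ell=+\infty}=\frac{\pi^3}2 .
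\label{triple}
\end{equation}
Inserting (\ref{inverse}) into $\widehat{\ell F}=\int d^2x\,\ell\,G\,F$ and using (\ref{triple}), we obtain (\ref{product}). The order of integrations may be changed by Parseval's identity. Indeed, $\ell G$ and $\ell^2$ are square integrable in $x$, and so is $F$ because $\widehat{\mathcal L}$ is bounded.

\section{Integrals}

For $\re a>0$, closing the contour in the lower half-plane gives
\[
\int_{-\infty}^\infty\frac{d\sigma}{(a+i\sigma)\cosh\pi\sigma}=2\sum_{k\ge0}\frac{(-1)^k}{k+a+\frac12}.
\]
We differentiate in $a$ and integrate by parts, using $\pi T=-\frac d{d\sigma}(1/\cosh\pi\sigma)$. Since $T$ is odd, we find
\begin{equation}
\frac\pi2\int d\sigma\,\frac{\sigma T(\sigma)}{\sigma^2+a^2}=\frac\pi2\int d\sigma\,\frac{i\,T(\sigma)}{i\sigma-a}=\kappa(a)
\label{master}
\end{equation}
for $\re a\ne0$ and for $a=0$, with $\kappa$ as in (\ref{kappa}). Higher powers of the denominator follow by differentiation in $a^2$. Put $t=\sigma^2+\frac14$ and $[\![R]\!]=\frac\pi2\int d\sigma\,\sigma TR$. Then
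\begin{gather}
[\![t^{-1}]\!]=\frac{\pi^2}{12},\qquad[\![t^{-2}]\!]=\frac32\zeta(3),\qquad[\![t^{-3}]\!]=\frac{7\pi^4}{240}+\frac32\zeta(3),\nonumber\\
[\![t^{-4}]\!]=\frac{15}4\zeta(5)+\frac{7\pi^4}{120}+3\zeta(3),\qquad\kappa(0)+\kappa(1)=4,\label{values}\\
[\![(t+2)^{-1}]\!]=\kappa(\tfrac32)=1-\frac{\pi^2}{12},\qquad[\![(t+2)^{-2}]\!]=\frac23-\frac12\zeta(3).\nonumber
\end{gather}

Let $\nu\ne0$. The first term in the bracket of (\ref{Fint}) is $\sigma$ times
\begin{equation}
\frac{32}{3|\lambda|^2t^2}+\frac1{|\lambda|^2t}\Bigl(\frac{16}9-\frac{64}3\re\frac1\lambda\Bigr)-\frac{16}{9|s^2-1|^2(\sigma^2+1)}
+\frac{c_0}{\sigma^2+s^2}+\frac{\bar c_0}{\sigma^2+\bar s^2}.
\label{pf}
\end{equation}
The second term, with its sign, is $iR(i\sigma)$, where
\begin{equation}
R(p)=\frac{-4}{p\,(\frac94-p^2)\,[s^2-(1+p)^2]\,[\bar s^2-(1-p)^2]} .
\end{equation}
By (\ref{master}) each pole $p_0$ of $R$ contributes its residue times $\kappa(p_0)$. The residues at $p_0=0,\ \frac32,\ s-1,\ -s-1$ are
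\begin{equation}
-\frac{16}{9|s^2-1|^2},\qquad\frac8{9(\lambda-6)\bar\lambda},\qquad c_-,\qquad c_+ .
\label{res}
\end{equation}
The other three poles lie at $-\bar p_0$ and have the conjugate residues. Adding the contributions of (\ref{pf}) and (\ref{res}) and using (\ref{values}), we get (\ref{Fclosed}).

At $n=1$, $\nu\to0$ we have $|\lambda|^2/\chi\to-1/(2\zeta(3))$. The bracket of (\ref{Fint}) becomes $\sigma R_0$, where
\begin{equation}
R_0=\frac{32}{3t^4}+\frac{16}{9t^3}-\frac{64}{27t^2}+\frac{580}{81t}
-\frac{256}{81}\Bigl(\frac1{\sigma^2}+\frac1{\sigma^2+1}\Bigr)-\frac8{9(t+2)^2}-\frac{68}{81(t+2)} .
\end{equation}
By (\ref{values}),
\begin{equation}
[\![R_0]\!]=40\zeta(5)+\frac{91\pi^4}{135}+\frac{284}9\zeta(3)+\frac{2\pi^2}3-\frac{380}{27},\qquad
\Delta(1,0)=-\frac{\alpha_s^2n_f}{N_c}\,\frac{[\![R_0]\!]}{32\pi^2\zeta(3)},
\end{equation}
which is the coefficient in (\ref{intercept}).

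\end{document}
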